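\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\def\pr{\noindent{\bf Proof: }}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\cV{{\cal V}}
\def\cU{{\cal U}}
\def\cL{{\cal L}}
\def\Re{{\rm Re}\,}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf The One-Spectrum Inverse Problem

\medskip

for Polynomial Sturm--Liouville Equations}

\bigskip

{\bf Abstract}
\end{center}

{\small
One spectrum of the equation $-y''+V(x)y=\lambda y$ on a segment does not determine the potential $V$, even if $V$ is real analytic. Borg's uniqueness theorem requires two spectra.

The large eigenvalues are governed by a formal ``Phase Series'', whose coefficients are integrals of the Korteweg--de Vries densities of $V$. When $V$ is a non-constant polynomial this series diverges, and its sums in different directions carry global information on the equation.

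We use these sums to solve the one-spectrum problem for complex polynomials of arbitrary and unknown degree. First, we show that for Dirichlet, Neumann or Robin conditions any infinite set of eigenvalues determines a polynomial potential up to reflection. Second, we show that for mixed conditions there is one further ambiguity, a Darboux transformation. In each degree, finitely many coefficients of the Dirichlet Phase Series already suffice.
}

\section{Introduction}

This paper deals with the Sturm--Liouville equation
\begin{equation}\label{SL}
-y''+V(x)y=\lambda y
\end{equation}
on $[-1,1]$, where $V$ is a polynomial with complex coefficients. At each endpoint we impose either the Dirichlet condition $y=0$ or a Robin condition $y'=hy$ with $h\in\C$. The Neumann condition is the case $h=0$. The boundary conditions are called ``mixed'' if exactly one of them is the Dirichlet condition. Throughout, $V^*(x)=V(-x)$ denotes the reflection of $V$.

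The question of how many eigenvalues are needed to recover $V$ goes back to Ambarzumian \cite{amb}. Borg \cite{borg} proved that two suitably chosen spectra determine a potential, and that one spectrum in general does not. The failure is on a large scale. The real potentials with a given Dirichlet spectrum form an infinite-dimensional manifold, and the explicit isospectral deformations of \cite{pt} preserve real analyticity. So every real polynomial is isospectral to a continuum of analytic potentials.

Uniqueness from one spectrum holds if $V$ is symmetric \cite{borg}, or if it is known on half of the segment \cite{hl}. When $V$ is known on a longer subsegment, a corresponding positive proportion of the spectrum is enough \cite{gs,hor}. These theorems all assume symmetry or partial knowledge of $V$. They leave open the following question.

\smallskip

\noindent{\bf Problem 1.} {\it Does one spectrum determine a polynomial potential, up to reflection?}

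\smallskip

For polynomial potentials on unbounded contours, Shin \cite{sh1,sh2} recovered some of the coefficients from the asymptotics of the eigenvalues. In the semiclassical setting a potential well can be recovered up to reflection and translation \cite{cdv,gw}, but there the data are the spectra for a whole sequence of values of Planck's constant. We do not know of an earlier answer to Problem 1.

The asymptotic expansion of the Dirichlet eigenvalues amounts to the sequence of integrals over $[-1,1]$
\begin{equation}\label{kdv}
\int V,\qquad \int (V''-V^2),\qquad \int (2V^3-5V'^2-6VV''+V''''),\quad\dots
\end{equation}
of the Korteweg--de Vries densities. Thus Problem 1 leads to an infinite system of algebraic equations of growing degree. The parts of top degree in $V$ are the moments $\int V^l$, and these alone are not sufficient: $x^2$ and $(x+1)^2/4$ have the same moments.

Our approach is to collect the integrals (\ref{kdv}) into one divergent series and to sum it. The sums turn out to be ratios of boundary values of Sibuya's subdominant solutions \cite{sib}. That sums of WKB series are such ratios, and change by rational formulas across singular directions, is a basic idea of the exact WKB method \cite{vor,ddp}. We prove directly the statements of this kind that we need. Our main task is the inverse one: to recover the equation from the sums.

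\subsection{Statement of the main results}

In all the theorems below $V$ and $U$ are complex polynomials. Nothing is assumed about their degrees, except in Theorem \ref{Int3}. The first theorem answers Problem 1 in a strong form.

\begin{theo}\label{Int1}
Fix boundary conditions which are not mixed. If $V$ and $U$ have infinitely many common eigenvalues, then $U=V$ or $U=V^*$.
\end{theo}

In particular, two polynomials have the same Dirichlet spectrum, or the same Neumann spectrum, if and only if they are equal or are reflections of each other. For mixed conditions the answer to Problem 1 is negative, but there is only one new source of non-uniqueness.

\begin{theo}\label{Int2}
Fix mixed boundary conditions. If $V$ and $U$ have infinitely many common eigenvalues, then $U=V$, or $U=V^*$, or
\begin{equation}\label{pair}
V=W^2+W'+c,\qquad U=(W^*)^2+(W^*)'+c
\end{equation}
for a constant $c$ and a polynomial $W$ with $W(1)=W(-1)$. Conversely, if $W(1)=W(-1)=h$, then the potentials (\ref{pair}) have the same eigenvalues for the conditions $y(-1)=0$, $y'(1)=hy(1)$.
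\end{theo}

For example, the two even potentials $(x^3-x)^2\pm(3x^2-1)$ have the same Dirichlet--Neumann spectrum. When the degree is bounded, a finite part of the asymptotics is enough.

\begin{theo}\label{Int3}
For each $D$ there is $N=N(D)$ with the following property. Let $\deg V,\deg U\le D$, and let $U\ne V,V^*$. Then one of the first $N$ integrals (\ref{kdv}) takes different values on $V$ and $U$. Moreover, $|\lambda-\tilde\lambda|\ge|\lambda|^{-N}$ for every sufficiently large Dirichlet eigenvalue $\lambda$ of $V$ and every Dirichlet eigenvalue $\tilde\lambda$ of $U$.
\end{theo}

All three results follow from Theorem \ref{main}, in which the two problems may also have different boundary conditions. Its proof has three steps. In Section 3 we classify the differential operators which intertwine two polynomial potentials. In Section 4 we recover the boundary ratios of the subdominant solutions from the Phase Series. For even degree this is the hard step, because the series mixes the contributions of opposite Stokes sectors. In Section 5 we build an intertwining operator from these ratios.

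\section{Preliminaries: Subdominant solutions, Phase Series, and Summation}

\subsection{Subdominant solutions}

Put $\lambda=-z=-k^2$ and $Q=V+z$, so that (\ref{SL}) becomes $y''=Qy$. Let $V=vx^n+\dots$, with $v\ne0$ and $n\ge1$. Set
$$
\sigma=1+\frac2n,\qquad \gamma=\frac{\pi}{n+2},\qquad\text{so that}\quad \frac\pi\sigma=\pi-2\gamma .
$$
Fix $e_0$ with $|e_0|=1$ and $ve_0^{n+2}>0$, and put $e_j=e_0e^{2ij\gamma}$ for $j$ modulo $n+2$.

\begin{theo}[\cite{sib}, Theorem 6.1]\label{sibuya}
For each $j$ there is a solution $y_j(x,z)$, entire in $(x,z)$, such that for every fixed $z$
\begin{equation}\label{wkb}
y_j=({\rm const}+o(1))\,Q^{-1/4}\exp\Big(-\int^x\sqrt Q\Big),\qquad y_j'/y_j\sim-\sqrt Q,
\end{equation}
as $x\to\infty$ in closed subsectors of $|\arg(x/e_j)|<3\gamma$. The constant is non-zero, and the branch is the one with $\Re(e_j\sqrt Q)>0$ far out on the ray $e_j\R_+$.
\end{theo}

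Every solution that decays in the direction $e_j$ is proportional to $y_j$. The solutions $y_j$ and $y_{j+1}$ are linearly independent for every $z$. We put
$$
m_j=y_j'/y_j,\qquad H_j=\{k:\ \Re(ke_j)>0\}.
$$
The half-planes $H_j$ cover $\C\setminus\{0\}$. Define polynomials $r_l(x)$ by
\begin{equation}\label{rec}
2r_1=-V,\qquad 2r_{l+1}=r_l'+\sum_{a+b=l}r_ar_b .
\end{equation}
Up to constant factors, the integrals (\ref{kdv}) are $\int r_1,\int r_3,\int r_5,\dots$.

\begin{lemma}\label{ric}
Let $x$ vary in a compact set. If $k\to\infty$ in a closed subsector of $H_j$, then $y_j(x,k^2)\ne0$ and, uniformly,
\begin{equation}\label{mexp}
m_j\sim-k+\sum_{l\ge1}r_l(x)k^{-l}.
\end{equation}
If $k\to\infty$ in a closed subsector of $H_i\cap H_j$, then $m_i-m_j=O(\exp(-c|k|^\sigma))$ for some $c>0$.
\end{lemma}

\pr Let $|x|\le\eta|k|^{2/n}$, with $\eta>0$ small. On the ray $x+te_j$, $t\ge0$, the equation reads $d^2y/dt^2=fy$, where
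$$
f=e_j^2Q(x+te_j)=\big(|v|t^n+(ke_j)^2\big)\big(1+O(\eta)+o(1)\big).
$$
Since $\arg(ke_j)^2$ stays away from $\pm\pi$, we have $\Re\sqrt f>0$ and $|f|\asymp t^n+|k|^2$. Hence
$$
\int_0^\infty\big(|f''||f|^{-3/2}+|f'|^2|f|^{-5/2}\big)\,dt=O(|k|^{-\sigma}).
$$
The Liouville--Green theorem (\cite{olv}, Chapter 6) gives a solution
\begin{equation}\label{LG}
f^{-1/4}\exp\Big(-\int_0^t\sqrt f\Big)(1+\epsilon(t)),
\end{equation}
where $\epsilon$ and $\epsilon'/\sqrt f$ are $O(|k|^{-\sigma})$ uniformly in $t$ and tend to $0$ as $t\to\infty$. This solution decays, so it is proportional to $y_j$. Therefore $y_j(x)\ne0$ and $m_j=-\sqrt Q\,(1+O(|k|^{-\sigma}))$. In particular,
\begin{equation}\label{disc}
|m_j+k|\le|k|/2\qquad\text{for }|x|\le\eta|k|^{2/n},
\end{equation}
and $r=m_j+k$ is bounded on compact sets. The Riccati equation reads $2kr=r'+r^2-V$. Iterating it, with Cauchy estimates for $r'$, gives (\ref{mexp}).

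The difference $\delta=m_i-m_j$ satisfies $\delta'=-(m_i+m_j)\delta$. By (\ref{disc}), $\log|\delta|$ increases at a rate of at least $|k|$ in the direction $\bar k/|k|$, while $|\delta|\le|k|$ in the whole disc. Moving a distance $\frac\eta2|k|^{2/n}$ in that direction gives the last assertion. $\square$

\subsection{Boundary ratios and the Phase Series}

A ``problem'' is a triple $\cV=(V,\ell_-,\ell_+)$. Here $\ell_\pm y$ is either $y(\pm1)$ or $y'(\pm1)-h_\pm y(\pm1)$, and its order $o_\pm$ is $0$ or $1$ accordingly. We put $\tau=o_--o_+$. The reflected problem $\cV^*$ is obtained by the substitution $x\to-x$, and it has the same spectrum. Objects attached to a second problem $\cU=(U,\tilde\ell_-,\tilde\ell_+)$ carry a tilde.

The ``boundary ratios'' of $\cV$ are the meromorphic functions
$$
w_j(z)=\ell_-y_j/\ell_+y_j .
$$
By Lemma \ref{ric}, for large $k$ in closed subsectors of $H_j$ we can write
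\begin{equation}\label{F}
w_j(k^2)=(-k)^\tau\exp F_j(k),\qquad F_j(k)\sim2k+\sum_{l\ge1}f_lk^{-l}.
\end{equation}
Explicitly, $F_j=-\int_{-1}^1m_j\,dx+o_-\log\frac{h_--m_j(-1)}k-o_+\log\frac{h_+-m_j(1)}k$. The coefficients $f_l$ do not depend on $j$, and
\begin{equation}\label{f1}
f_1=\frac12\int_{-1}^1V\,dx+o_-h_--o_+h_+ .
\end{equation}
For Dirichlet conditions $f_l=-\int r_l$. For constant $V$ we use the solutions $\exp(\mp x\sqrt Q)$ in place of the $y_j$; the series in (\ref{F}) then converges.

\begin{definition}
The Phase Series of $\cV$ is $\Theta(k)=2k+\sum_{l\ {\rm odd}}f_lk^{-l}$. Two problems are called phase equivalent if $\Theta=\tilde\Theta$ and $\tau\equiv\tilde\tau\pmod2$.
\end{definition}

\begin{proposition}\label{eig}
Let $\lambda_\nu\to\infty$ and $\tilde\lambda_\nu$ be eigenvalues of $\cV$ and $\cU$, with $\lambda_\nu-\tilde\lambda_\nu=O(|\lambda_\nu|^{-N})$. Then $\tau\equiv\tilde\tau\pmod2$, and $f_l=\tilde f_l$ for odd $l\le2N-1$. In particular, problems with infinitely many common eigenvalues are phase equivalent.
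\end{proposition}

\pr The large eigenvalues have the form $-k^2$ with $\Re k$ bounded and ${\rm Im}\,k\to+\infty$ (\cite{mar}, Chapter 1). Choose $j,l$ with $i\in H_j$ and $-i\in H_l$. For such $k$ we have $m_j\sim-k$ and $m_l\sim k$, so $y_j$ and $y_l$ are independent. Thus $-k^2$ is an eigenvalue if and only if $w_j=w_l$, that is,
$$
F_j(k)-F_l(-k)\in\pi i(\tau+2\Z).
$$
The left side has the asymptotic expansion $2\Theta(k)$. Subtract the corresponding relation for $\cU$, and use $k_\nu-\tilde k_\nu=O(|k_\nu|^{-2N-1})$. The difference tends to zero and lies in $\pi i(\tau-\tilde\tau+2\Z)$. So $\tau\equiv\tilde\tau\pmod 2$, and the difference vanishes for large $\nu$. It follows that $\sum(f_l-\tilde f_l)k_\nu^{-l}=O(|k_\nu|^{-2N-1})$, the sum being over odd $l\le2N-1$. Hence all its coefficients vanish. $\square$

\smallskip

In particular, $\cV$ and $\cV^*$ are phase equivalent.

\subsection{Elements of the theory of summation}

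Let $\sigma>1$. A function $G$ has the $\sigma$-Gevrey expansion $\sum a_lk^{-l}$ in a sector if, in each closed subsector and for large $|k|$,
$$
\Big|G(k)-\sum_{l<M}a_lk^{-l}\Big|\le A^{M+1}(M!)^{1/\sigma}|k|^{-M}\qquad\text{for all }M .
$$
If the sector is open and contains $|\arg k-\varphi|\le\pi/(2\sigma)$, then $G$ is called a $\sigma$-sum of the series in the direction $\varphi$. We use three classical results (see \cite{bal,lr}).

\begin{theo}\label{sum}
1. (Ramis--Sibuya) Let finitely many open sectors cover a punctured neighborhood of $\infty$. Let bounded holomorphic functions be given on them, whose differences on the overlaps are $O(\exp(-c|k|^\sigma))$. Then these functions have a common $\sigma$-Gevrey expansion.

2. (Watson) A series has at most one $\sigma$-sum in a given direction. In particular, a holomorphic function which is $O(\exp(-c|k|^\sigma))$ in a sector of opening greater than $\pi/\sigma$ is zero.

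3. (Ramis) If a series has $\sigma$-sums in all but finitely many directions, and $|a_l|\le A^{l+1}(l!)^{1/\sigma'}$ for some $\sigma'>\sigma$, then the series converges.
\end{theo}

\begin{corollary}\label{PL}
Let $G$ be holomorphic for large $|k|$ in a closed sector of opening greater than $\pi/\sigma$, with $\log|G|\le o(|k|^\sigma)$. If $\log|G|\le-c|k|^\sigma$ on one interior ray, with $c>0$, then $G\equiv0$.
\end{corollary}

\pr The Phragm\'en--Lindel\"of indicator of $G$ of order $\sigma$ is non-positive and trigonometrically convex \cite{lev}. It is negative at one interior point, and hence at all of them. So $G=O(\exp(-c'|k|^\sigma))$ in a slightly smaller sector, and Watson's theorem applies. $\square$

\section{The structure of intertwining operators}

For a rational function $V$ put $A_V=\partial^2-V$. A differential operator $\cL$ ``intertwines'' $V$ with $U$ if $A_U\cL=\cL A_V$.

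\subsection{Darboux chains}

A Darboux chain of length $s$ (see \cite{vs}) is a sequence of rational functions $V_0,\dots,V_s$ such that
\begin{equation}\label{chain}
V_{i-1}+z_i=g_i^2+g_i',\qquad V_i+z_i=g_i^2-g_i'
\end{equation}
for some rational functions $g_i$ and constants $z_i$. The next lemma is well known.

\begin{lemma}\label{fact}
Let a monic operator $\cL$ of order $N$, with rational coefficients, intertwine $V$ with $U$. Then $V$ and $U$ are joined by a Darboux chain of length $s\equiv N\pmod2$.
\end{lemma}

\pr If $N=0$, then $U=V$. Let $N>0$. The kernel of $\cL$ near a regular point is invariant under $A_V$, so it contains $\psi\ne0$ with $A_V\psi=z_1\psi$. Divide $\cL$ on the right by $A_V-z_1$.

If the remainder is zero, the quotient has order $N-2$ and intertwines $V$ with $U$. Otherwise the remainder is a first order operator which annihilates $\psi$, so $g_1=\psi'/\psi$ is rational and $\cL=\cL_1(\partial-g_1)$. The operator $\partial-g_1$ intertwines $V$ with $V_1=V-2g_1'$. Hence $\cL_1$ intertwines $V_1$ with $U$. In both cases we conclude by induction. $\square$

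\subsection{Chains with polynomial ends}

\begin{theo}\label{dar}
Let polynomials $V$ and $U$, with $V$ non-constant, be joined by a Darboux chain of length $s$. Then either $U=V$ and $s$ is even, or
\begin{equation}\label{WE}
V=W^2+EW'+c,\qquad U=W^2-EW'+c,
\end{equation}
where $W$ is a non-constant polynomial, $c$ is a constant, and $E\equiv s\pmod2$ is a positive integer. Moreover, $E=1$ or $\deg W\le2$.
\end{theo}

The pairs (\ref{WE}) with $\deg W=2$ are known in the theory of $N$-fold supersymmetry \cite{ast}.

\smallskip

\pr We may assume $s>0$. The first equation in (\ref{chain}) forces $\deg V$ to be even, say $2d$. Write $V=W^2+\rho$, where $W,\rho$ are polynomials and $\deg\rho<d$. By induction on $i$, we have $V_{i-1}=W^2+O(x^{d-1})$ at infinity, and
$$
g_i=\varepsilon_iW+t_i,\qquad\varepsilon_i=\pm1,\qquad t_i=O(1/x).
$$
Put $E_i=\varepsilon_1+\dots+\varepsilon_i$, $T_i=t_1+\dots+t_i$ and $E=E_s$. Then $E\equiv s\pmod 2$ and $V_i=V-2E_iW'-2T_i'$. Since $V_s=U$ is a polynomial, $T_s=0$ and $U=V-2EW'$. If $E=0$, we are done. Otherwise, changing the sign of $W$ if necessary, we may assume $E>0$.

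Adding the two equations (\ref{chain}) gives
\begin{equation}\label{star}
2\varepsilon_iWt_i+t_i^2+T_{i-1}'+T_i'=\rho+z_i-(E_{i-1}+E_i)W'.
\end{equation}
Multiply by $\varepsilon_i$ and sum over $i$. Since $T_s=0$ and $\varepsilon_i(E_{i-1}+E_i)=E_i^2-E_{i-1}^2$, we get
\begin{equation}\label{rule}
\sum_i\varepsilon_i\big(t_i^2+T_{i-1}'+T_i'\big)=E(\rho-EW')+{\rm const}.
\end{equation}
The left side is $O(x^{-2})$ and the right side is a polynomial, so both vanish. This proves (\ref{WE}).

Now let $d\ge2$. Comparing the terms of degree $d-1$ in (\ref{star}), we find
$$
t_i=\frac{\varepsilon_id\,(E-E_{i-1}-E_i)}{2x}+O(x^{-2}),\qquad T_i=\frac{d\,E_i(E-E_i)}{2x}+O(x^{-2}).
$$
So the coefficient of $x^{-2}$ on the left side of (\ref{rule}) is
$$
\sum_i\varepsilon_i\Big[\frac{d^2}4(E-E_{i-1}-E_i)^2-\frac d2\big(E_{i-1}(E-E_{i-1})+E_i(E-E_i)\big)\Big].
$$
The bracket is symmetric in $E_{i-1}$ and $E_i$. Hence opposite steps of the walk $E_0,\dots,E_s$ along the same edge cancel, and the sum may be computed for the walk $0,1,\dots,E$. It equals
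$$
\Big(\frac{d^2}4-\frac d2\Big)\frac{E(E^2-1)}3 .
$$
This must vanish, so $d=2$ or $E=1$. $\square$

\section{Phase Series versus boundary ratios}

For even $n$ we write $j'=j+\frac n2+1$, so that $e_{j'}=-e_j$ and $H_{j'}=-H_j$. Let $J$ be the set of all indices if $n$ is odd, and $J=\{0,1,0',1'\}$ if $n$ is even. This section proves the following result.

\begin{theo}\label{ratios}
Let $\cV$ and $\cU$ be phase equivalent, with $V$ non-constant. Then $\deg U=\deg V$. After replacing $\cU$ by $\cU^*$ if necessary, the two problems have the same directions $e_j$, and the meromorphic function $w_j/\tilde w_j$ is the same for all $j\in J$.
\end{theo}

\subsection{The sums of the Phase Series}

Call a direction $\varphi$ ``exceptional'' if $(e^{i\varphi})^{n+2}$ or $(-e^{i\varphi})^{n+2}$ equals $-v/|v|$. For any other $\varphi$ there are unique $j,l$ with
$$
|\arg(e^{i\varphi}e_j)|<\gamma,\qquad|\arg(-e^{i\varphi}e_l)|<\gamma .
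$$
We put $R_\varphi=w_j/w_l$.

\begin{proposition}\label{jump}
In each non-exceptional direction $\varphi$ the series $2\Theta-4k$ has a $\sigma$-sum $G_\varphi$, and
$$
R_\varphi(k^2)=(-1)^\tau\exp(4k+G_\varphi(k)).
$$
The function $R_\varphi$ changes whenever $\varphi$ crosses an exceptional direction. Consequently, $\Theta$ diverges.
\end{proposition}

\pr By Lemma \ref{ric}, the functions $F_j-2k$ are bounded, and their differences are $O(\exp(-c|k|^\sigma))$, in closed subsectors. By the Ramis--Sibuya theorem the expansions (\ref{F}) are $\sigma$-Gevrey. Since $\pi/(2\sigma)=\pi/2-\gamma$, the sector $H_j\cap(-H_l)$ contains $|\arg k-\varphi|\le\pi/(2\sigma)$. So $G_\varphi=F_j(k)-F_l(-k)-4k$ is the required sum.

If $n$ is odd, then at an exceptional direction exactly one of $j,l$ is replaced by a neighboring index. We have $w_j\not\equiv w_{j+1}$, because independent solutions have different boundary ratios when $-z$ is not an eigenvalue.

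If $n$ is even, then $l=j'$, and we have to compare $R_j=w_j/w_{j'}$ with $R_{j+1}$. In the non-empty sector $H_j\cap(-H_{j+1})$ we have $R_j\sim(-1)^\tau e^{4k}$ and $R_{j+1}\sim(-1)^\tau e^{-4k}$. So these functions are different.

If $\Theta$ converged, then by Watson's theorem all the $G_\varphi$ would equal its usual sum, and all the $R_\varphi$ would coincide. $\square$

\begin{corollary}\label{same}
Phase equivalent problems, one of which has a non-constant potential, have the same degree, the same exceptional directions, and the same functions $R_\varphi$.
\end{corollary}

\pr The common Phase Series diverges, so both potentials are non-constant. If their degrees were different, the numbers $\sigma$ and $\tilde\sigma$ would be different, and the series would converge by part 3 of Theorem \ref{sum}. So $\sigma=\tilde\sigma$, and by Watson's theorem $R_\varphi=\tilde R_\varphi$ for all but finitely many $\varphi$. The exceptional directions are exactly those where this function changes. $\square$

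\subsection{Potentials of odd degree}

Let $n$ be odd. The exceptional directions determine $v/|v|$ up to sign, and reflection changes this sign. So we may assume $\arg\tilde v=\arg v$ and $\tilde e_j=e_j$. By Corollary \ref{same}, $w_j/\tilde w_j=w_l/\tilde w_l$ for the pair $(j,l)$ attached to any non-exceptional direction. Consecutive pairs share an index, and every index occurs. This proves Theorem \ref{ratios} for odd $n$.

\subsection{Potentials of even degree}

Let $n$ be even. Corollary \ref{same} gives $\arg\tilde v=\arg v$, so we take $\tilde e_j=e_j$. It also gives $R_j=\tilde R_j$ for all $j$. These equalities connect only opposite indices, and we need to connect neighboring ones.

Put $R=R_0$, and define meromorphic functions $\alpha,\beta$ of $z$ by
\begin{equation}\label{ab}
\frac{w_1}{w_0}=\frac{1+\alpha}{1+R\alpha},\qquad\frac{w_{0'}}{w_{1'}}=\frac{1+\beta}{1+R\beta}.
\end{equation}
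To see the meaning of $\alpha$, write $y_1=Ay_0+By_{0'}$. Both coefficients are not identically zero, since $y_0,y_1$ are independent and $m_1\sim-k$, $m_{0'}\sim k$ in $H_0\cap H_1$. Applying $\ell_-$ and $\ell_+$, we find $\alpha=B\ell_-y_{0'}/(A\ell_-y_0)$. In particular $\alpha\not\equiv0$. Also
\begin{equation}\label{mu}
\mu:=\frac{m_1-m_0}{m_{0'}-m_1}=\frac{By_{0'}}{Ay_0},
\end{equation}
so in closed subsectors of $H_0$ we have $\alpha=(\pm1+o(1))\,\mu|_{x=-1}$.

The boundary ratios of $\cV^*$ are $w_j^*=(-1)^\tau/w_{j'}$. Hence reflection preserves all the $R_j$ and interchanges $\alpha$ and $\beta$.

Let $\kappa=ke_0e^{i\gamma}$. Then $H_0\cap H_1$ is the sector $|\arg\kappa|<\pi/(2\sigma)$, of opening exactly $\pi/\sigma$. The point of the next lemma is that its estimate holds in a wider sector.

\begin{lemma}\label{rate}
Put $C=2|v|^{-1/n}\int_0^1\sqrt{1-t^n}\,dt$. There is $\delta>0$ such that, in each closed subsector of
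$$
-\frac\pi{2\sigma}<\arg\kappa<\frac\pi{2\sigma}+\delta,
$$
the functions $\alpha(k^2),\beta(k^2)$ are holomorphic for large $|k|$ and
$$
\log|\alpha|,\ \log|\beta|\le-C\,\Re\kappa^\sigma+o(|\kappa|^\sigma).
$$
\end{lemma}

\pr Reflection preserves $v$, so it is enough to estimate $\mu$ at $x=-1$. Write $[y,u]=yu'-y'u$.

Suppose that $k$ or $-k$ lies in a closed subsector of $H_j$. Normalize $y_j$, for this value of $k$, by taking the constant in (\ref{wkb}) equal to $1$ and integrating from $0$ along the ray $e_j\R_+$. By (\ref{LG}), $|y_j(0)|\asymp|k|^{-1/2}$. By (\ref{mexp}), it follows that
\begin{equation}\label{size}
\log|y_j(-1)|=O(|k|).
\end{equation}
For $a=1,2$ let $\Gamma_a$ be the loop which runs out along $e_0\R_+$, follows a large arc counterclockwise, and returns along $e_a\R_+$. Put $I_a=\int_{\Gamma_a}\sqrt Q\,dx$, starting from the branch $\sqrt{Q(0)}\sim k$. We treat two ranges of $\arg\kappa$.

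{\it Case 1: $k$ lies in a closed subsector of $H_0\cap H_1$.} Evaluate the Wronskian at infinity on the ray $e_1\R_+$, using (\ref{wkb}). The branches of $\sqrt Q$ for $y_0$ and $y_1$ are opposite there, so
$$
|[y_0,y_1]|=2|e^{-I_1}|.
$$
Substitute $x=e_0e^{i\gamma}t$. Then $\sqrt Q\,dx=\sqrt{\kappa^2-|v|t^n+\dots}\;dt$, where the dots are the lower terms of $V$. These are negligible after rescaling $t$ by $|\kappa|^{2/n}$. The zeros of $\kappa^2-|v|t^n$ have arguments $(2\arg\kappa+2\pi l)/n$. The loop $\Gamma_1$ bounds the sector $|\arg t|<\gamma$, which contains only the zero $t_*=(\kappa^2/|v|)^{1/n}$. Contracting the loop, we obtain
$$
I_1=(2+o(1))\int_0^{t_*}\sqrt{\kappa^2-|v|t^n}\,dt=(C+o(1))\kappa^\sigma .
$$
Now $m_1-m_0=[y_0,y_1]/(y_0y_1)$ and $m_{0'}-m_1\sim2k$. Together with (\ref{size}), this gives the estimate.

{\it Case 2: $|\arg\kappa-\pi/(2\sigma)|\le\delta$.} For small $\delta$ this is a closed subsector of $H_0$, of $-H_2$ and of $-H_{0'}$. Consider, at $x=-1$,
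$$
X=\frac{m_1-m_0}{m_2-m_1}=\frac{[y_0,y_1]}{[y_1,y_2]}\cdot\frac{y_2}{y_0}.
$$
It is holomorphic for large $|k|$. On the ray $e_1\R_+$ both $y_0$ and $y_2$ grow, with the same branch of $\sqrt Q$. So $[y_0,y_1]/[y_2,y_1]$ is the limit of $y_0/y_2$ along this ray, and its modulus is $|e^{-I_2}|$. The loop $\Gamma_2$ bounds the sector $-\gamma<\arg t<3\gamma$. Since $\arg t_*$ is close to $\gamma$ and $2\pi/n>2\gamma$, this sector again contains only the zero $t_*$. As before,
$$
\log|X|=-C\,\Re\kappa^\sigma+o(|\kappa|^\sigma).
$$
From $m_1=(m_0+Xm_2)/(1+X)$ we get
$$
\mu=X\Big(1+(1+X)\frac{m_{0'}-m_2}{m_2-m_0}\Big)^{-1}.
$$
Here $m_2-m_0\sim2k$. By Lemma \ref{ric}, applied to $-k$, we have $m_{0'}-m_2=O(\exp(-c|k|^\sigma))$, where $c$ need not decrease when $\delta$ does. Choose $\delta$ so small that $C\sin(\sigma\delta)<c$. Then $\mu=X(1+o(1))$, which completes the proof. $\square$

\medskip

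Put $S=\alpha+\beta$ and $P=\alpha\beta$. Multiplying the two formulas (\ref{ab}), we get
$$
\frac{R_1}{R}=\frac{1+S+P}{1+RS+R^2P}.
$$
The left side, and $R$ itself, are the same for $\cV$ and $\cU$. Clearing denominators and dividing by $1-R$, we obtain
\begin{equation}\label{key}
S-\tilde S=-(1+R)(P-\tilde P)+R(S\tilde P-\tilde SP).
\end{equation}
Recall that $R\sim(-1)^\tau e^{4k}$ in $H_0$, so $\log|R|=o(|k|^\sigma)$. By Lemma \ref{rate}, on the ray $\kappa>0$ the right side of (\ref{key}) is at most
\begin{equation}\label{second}
\exp\big(-(2\min(C,\tilde C)-o(1))\kappa^\sigma\big).
\end{equation}

\begin{lemma}\label{CC}
We have $C=\tilde C$.
\end{lemma}

\pr Suppose that $C<\tilde C$. By Lemma \ref{rate}, the function $G=Se^{C\kappa^\sigma}$ satisfies $\log|G|\le o(|\kappa|^\sigma)$ in a sector of opening greater than $\pi/\sigma$. On the ray $\kappa>0$, (\ref{key}) and (\ref{second}) show that
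$$
\log|S|\le-(\min(\tilde C,2C)-o(1))\kappa^\sigma .
$$
By Corollary \ref{PL}, $S\equiv0$. Thus $\beta=-\alpha$.

Now number the rays in the opposite order, so that the indices $0,0'$ are interchanged with $1,1'$. This leaves $\kappa$, $C$ and $\tilde C$ unchanged, and replaces the sector of Lemma \ref{rate} by its mirror image. The functions $\alpha,\beta$ are replaced by $\hat\alpha,\hat\beta$, where
$$
\frac{w_0}{w_1}=\frac{1+\hat\alpha}{1+R_1\hat\alpha},\qquad\frac{w_{1'}}{w_{0'}}=\frac{1+\hat\beta}{1+R_1\hat\beta}.
$$
The same argument gives $\hat\alpha+\hat\beta\equiv0$. On the other hand, solving these equations with the help of (\ref{ab}), we find
$$
\hat\alpha=-\alpha\,\frac{1+R\beta}{1+\alpha},\qquad\hat\beta=-\beta\,\frac{1+R\alpha}{1+\beta}.
$$
For $\beta=-\alpha$ their sum is $2(1+R)\alpha^2/(1-\alpha^2)$, which is not identically zero. This is a contradiction. The case $\tilde C<C$ is symmetric. $\square$

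\medskip

We can now finish the proof of Theorem \ref{ratios}. By Lemmas \ref{rate} and \ref{CC} and the bound (\ref{second}), Corollary \ref{PL} applies to $(S-\tilde S)e^{C\kappa^\sigma}$. So $S=\tilde S$, and (\ref{key}) becomes
$$
(P-\tilde P)\big(1+R(1+S)\big)=0.
$$
On a ray in $H_0\cap H_1$ with $\Re k\ne0$, the function $S$ tends to $0$ and $R$ tends to $0$ or $\infty$. Hence the second factor is not identically zero, and $P=\tilde P$.

Therefore $\{\alpha,\beta\}=\{\tilde\alpha,\tilde\beta\}$ in the field of meromorphic functions. Reflecting $\cU$ if necessary, we may assume $\alpha=\tilde\alpha$ and $\beta=\tilde\beta$. By (\ref{ab}), the three quotients $w_1/w_0$, $w_{0'}/w_{1'}$ and $w_0/w_{0'}$ are then the same for both problems. This proves Theorem \ref{ratios}. $\square$

\section{The intertwining map near infinity}

Equal boundary ratios give a correspondence between the solutions of the two equations. We show that it grows at most polynomially as $z\to\infty$, and so is given by a differential operator.

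\begin{theo}\label{inter}
Let $\cV$ and $\cU$ have potentials of the same degree $n\ge1$ and the same directions $e_j$. Suppose that $w_j=\chi\tilde w_j$ for all $j\in J$, with one meromorphic function $\chi(z)$. Then $V$ is intertwined with $U$ by a monic operator with polynomial coefficients, of order $N\equiv o_--\tilde o_-\pmod2$.
\end{theo}

\pr For $z$ outside a discrete set, define a linear map $T_z$ from the solutions of $y''=(V+z)y$ to those of $y''=(U+z)y$ by
$$
\tilde\ell_-T_zy=\ell_-y,\qquad\tilde\ell_+T_zy=\chi(z)\,\ell_+y .
$$
Its matrix, in terms of Cauchy data at $x=0$, is meromorphic in $z$. Fundamental matrices of the two equations are entire and have determinant $1$. Hence
$$
T_zy=p(x,z)y+q(x,z)y',
$$
where $p$ and $q$ are entire in $x$, and their poles in $z$ are among those of the matrix of $T_z$.

For $j\in J$ the solution $T_zy_j$ has the boundary ratio $w_j/\chi=\tilde w_j$. So $T_zy_j=(\ell_-y_j/\tilde\ell_-\tilde y_j)\,\tilde y_j$, and
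$$
p+qm_j=\frac{T_zy_j}{y_j}=\frac{\ell_-y_j/y_j(-1)}{\tilde\ell_-\tilde y_j/\tilde y_j(-1)}\,\exp\int_{-1}^x(\tilde m_j-m_j).
$$
By Lemma \ref{ric}, in closed subsectors of $H_j$ this has an expansion
\begin{equation}\label{g}
p+qm_j\sim(-k)^{o_--\tilde o_-}\big(1+b_1(x)k^{-1}+b_2(x)k^{-2}+\dots\big),
\end{equation}
with polynomial coefficients, locally uniformly in $x$.

Every $z\ne0$ equals $k^2$ for some $k\in H_j\cap(-H_l)$ with $j,l\in J$. For odd $n$ this is clear. For even $n$ it holds because $H_0\cup H_1$ has opening greater than $\pi$. In such a sector $m_j-m_l\sim-2k$, so (\ref{g}) and the corresponding relation for $l$ can be solved for $p$ and $q$. We conclude that $p$ and $q$ are holomorphic for large $|z|$ and grow at most polynomially, locally uniformly in $x$. They also have expansions in $1/k$ with coefficients polynomial in $x$.

The matrix of $T_z$ is expressed through $p,q$ and their $x$-derivatives at $x=0$, so it is rational in $z$. Let $\Delta(z)$ be its monic common denominator. Then
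$$
\Delta p=\sum p_i(x)z^i,\qquad\Delta q=\sum q_i(x)z^i
$$
are polynomials in $z$. By the expansions just mentioned, $p_i$ and $q_i$ are polynomials in $x$.

Put $\cL=\sum(p_i+q_i\partial)A_V^{\,i}$. If $A_Vy=zy$, then $\cL y=\Delta(z)T_zy$. So $A_U\cL-\cL A_V$ annihilates infinitely many independent functions, and it is zero.

Finally, if $\cL$ has order $N$ and leading coefficient $a(x)$, then $\cL y_j/y_j\sim a(x)(-k)^N$ in $H_j$. Comparison with (\ref{g}) gives $a=1$ and $N=2\deg\Delta+o_--\tilde o_-$. $\square$

\section{Main results}

\begin{theo}\label{main}
Let $\cV$ and $\cU$ be phase equivalent problems with polynomial potentials and arbitrary boundary conditions. This holds, in particular, if they have infinitely many common eigenvalues. Let $V$ be non-constant. Then, after replacing $\cU$ by $\cU^*$ if necessary, either $U=V$, or
$$
V=W^2+EW'+c,\qquad U=W^2-EW'+c .
$$
Here $W$ is a non-constant polynomial, $E\equiv o_--\tilde o_-\pmod2$ is a positive integer, and $E=1$ or $\deg W\le2$.
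\end{theo}

\pr The statement about eigenvalues is Proposition \ref{eig}. Theorems \ref{ratios} and \ref{inter} give a monic intertwining operator of order $N\equiv o_--\tilde o_-\pmod2$. Lemma \ref{fact} turns it into a Darboux chain whose length has the same parity, and Theorem \ref{dar} applies. $\square$

\begin{corollary}\label{fixed}
Let $\cV$ and $\cU$ be phase equivalent and have the same boundary conditions. Then $U=V$, or $U=V^*$, or the conditions are mixed and (\ref{pair}) holds with $W(1)=W(-1)$.
\end{corollary}

\pr By (\ref{f1}), $\int V=\int U=\int U^*$. If one potential is constant, then so is the other, by Proposition \ref{jump}, and they are equal.

Otherwise apply Theorem \ref{main}. Let $U_1\in\{U,U^*\}$ be the potential obtained after the possible reflection, and suppose that $U_1\ne V$. Then
$$
0=\int_{-1}^1(V-U_1)\,dx=2E\big(W(1)-W(-1)\big).
$$
This excludes $\deg W=1$. If $\deg W=2$, it shows that $W$ is even. Then $W'$ is odd, so $U_1=V^*$ and $U\in\{V,V^*\}$.

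In the remaining case $E=1$, so $o_-\ne\tilde o_-$. The two problems originally had the same boundary conditions. Hence these conditions are mixed, and the reflection was made. Thus $U^*=W^2-W'+c$, which is (\ref{pair}). $\square$

\medskip

Together with Proposition \ref{eig}, this proves Theorem \ref{Int1} and the first part of Theorem \ref{Int2}. The second part is the classical Darboux transformation.

\begin{proposition}
Let $W(1)=W(-1)=h$. Then the potentials (\ref{pair}) have the same eigenvalues for the conditions $y(-1)=0$, $y'(1)=hy(1)$.
\end{proposition}

\pr We may take $c=0$. Let $y$ be an eigenfunction of $V$, and put $u=y'-Wy$. Then $u'+Wu=zy$ and $u''=(W^2-W'+z)u$. Also $u\not\equiv0$, because $\exp\int W$ does not vanish at $-1$. The boundary conditions give $u(1)=0$ and $u'(-1)=-hu(-1)$. So $u^*$ is an eigenfunction of $U$ with the same eigenvalue. Replacing $W$ by $W^*$ gives the opposite inclusion. $\square$

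\medskip

\noindent{\bf Proof of Theorem \ref{Int3}:} For Dirichlet conditions, the differences $f_l(V)-f_l(U)$ with $l$ odd are polynomials in the coefficients of $V$ and $U$. By Hilbert's basis theorem, the ideal they generate is generated by the first $N=N(D)$ of them. If these $N$ differences vanish, then the two problems are phase equivalent, and $U\in\{V,V^*\}$ by Corollary \ref{fixed}. This proves the first assertion.

If the inequality $|\lambda-\tilde\lambda|\ge|\lambda|^{-N}$ failed along a sequence $\lambda\to\infty$, then the first $N$ differences would vanish by Proposition \ref{eig}. This proves the second assertion. $\square$

\medskip

All the theorems of the Introduction are now proved. Two questions remain untouched. The proof gives no explicit value of $N(D)$. It also does not cover rational potentials, whose poles may produce additional Stokes phenomena.

\end{document}
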